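\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\title{Universality of Sandpile Groups of Cayley Graphs of $\FF_2^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The odd part of the \textbf{sandpile group} of a Cayley graph of $\FF_2^r$ can be read off from the eigenvalues, but no general description of its Sylow-$2$ subgroup is known. We show that this subgroup is as complicated as the Smith normal form of an arbitrary integer matrix, already for hypercubes with an edge multiplicity in each direction. From a circuit describing an exponentially large matrix, we construct in polynomial time such a hypercube whose sandpile group contains a shifted and doubled copy of the $2$-adic Smith form of the matrix, to any prescribed precision. It follows that determining the Sylow-$2$ subgroup is $\PSPACE$-complete. Even the number of its cyclic factors is $\PSPACE$-complete, on a class of simple Cayley graphs whose spectrum and odd part are computable in polynomial time. So is deciding whether two cospectral Cayley graphs have the same sandpile group, and the construction disproves two conjectures of Gao, Marx-Kuo, McDonald and Yuen.
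\end{abstract}

\tableofcontents

\section{Introduction and Notation}

Let $G$ be a connected multigraph without loops, and let $L(G)$ be its Laplacian. Then $\coker L(G)\cong\Z\oplus K(G)$ for a finite abelian group $K(G)$, the \emph{sandpile group} or \emph{critical group} of $G$. Given a multiset $M$ of $n$ nonzero vectors spanning $\FF_2^r$, the \emph{Cayley graph} $G(\FF_2^r,M)$ has an edge between $w$ and $w+v$ for each $v\in M$. If $M$ consists of $\mu_i\ge1$ copies of the $i$th standard basis vector for each $i$, we call the graph a \emph{weighted hypercube} and denote it by $Q_r(\mu)$.

For odd $p$, the group $\Syl_pK(G)$ of such a Cayley graph is determined by the Laplacian eigenvalues. This was proved by Bai \cite{Bai} for the ordinary hypercube and by Ducey and Jalil \cite{DJ} in general. The prime $2$ has been approached one invariant at a time. For the ordinary hypercube, Bai counted the even cyclic factors and the factors $\Z/2\Z$, Chandler, Sin and Xiang \cite{CSX} solved the analogous problem for the adjacency matrix, and Anzis and Prasad \cite{AP} bounded the largest factor.

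Gao, Marx-Kuo, McDonald and Yuen \cite{GMMY} took up the problem for all $M$. Call $M$ \emph{generic} if the sum of its elements is nonzero, and let $d(M)$ be the number of cyclic factors of $\Syl_2K(G)$. They proved that $d(M)=2^{r-1}-1$ for generic $M$ and that $d(M)$ is larger otherwise. They also gave a sharp bound for the largest factor, and computed the $r-1$ largest factors for the $r$-dimensional hypercube. The number $d(M)$ has an independent role, since it is the remaining unknown in the critical group of an Adinkra \cite{IKKY,Yuen}. The problem left open in \cite{GMMY} is to describe the whole group $\Syl_2K(G(\FF_2^r,M))$ in terms of $M$.

We show that this problem contains the $2$-adic Smith normal form problem for all matrices with a short description. A \emph{succinct matrix} is a $2^a\times2^a$ integer matrix given by a Boolean circuit that computes each entry from its two indices. For $j\geq1$, let $m_j(B)$ be the number of summands $\Z/2^j\Z$ in the primary decomposition of $\coker B$, and put $m_j(G)=m_j(L(G))$. The multiplicities of a weighted hypercube are always written in binary.

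\begin{theorem}\label{thm:universal}
There is a polynomial-time algorithm which, given a succinct matrix $B$ and an integer $t\ge2$ in unary, returns a weighted hypercube $Q_r(\mu)$ and an integer $N\geq 1$ such that
\[
m_{N+j}(Q_r(\mu))=2\,m_j(B)\qquad\text{for all }1\le j<t.
\]
\end{theorem}

In particular, $r$ is polynomial in $t$ and the size of the circuit, while $B$ may be exponentially large. For example, $B$ may be the Laplacian of any Cayley graph of an elementary abelian $2$-group, so weighted hypercubes already carry the full difficulty of the problem. The hypercubes we construct are all generic.

\begin{corollary}\label{cor:hard}
It is $\PSPACE$-complete to decide, given $\mu$ and $j$, whether $\Z/2^j\Z$ is a direct summand of $K(Q_r(\mu))$. Moreover, let $\varphi$ be any function from strings to nonnegative integers with polynomially many digits that is computable in polynomial space. Then from a string $\omega$ one can compute in polynomial time $\mu$ and $j$ with $m_j(Q_r(\mu))=2\varphi(\omega)$.
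\end{corollary}

For odd $p$, the number of summands $\Z/p^j\Z$ counts the characters that pass a simple test. By Corollary~\ref{cor:hard}, there is no such rule at $p=2$ unless $\mathsf{PP}=\PSPACE$. Under the same assumption, $m_j$ is not given by any signed sum of exponentially many terms, each computable in polynomial time.

Large multiplicities are not the only source of difficulty. The \emph{weight} of a vector is its number of nonzero coordinates. We say that $M$ has \emph{bandwidth at most $w$} if the nonzero coordinates of each generator lie among $w$ consecutive positions.

\begin{theorem}\label{thm:simple}
There is a constant $w$ such that the following hold for simple Cayley graphs $G(\FF_2^r,M)$ with bandwidth at most $w$ and generators of weight at most $3$.
\begin{enumerate}
\item[(a)] The spectrum and the odd part of $K(G)$, as lists of multiplicities, are computable in polynomial time.
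\item[(b)] It is $\PSPACE$-complete to decide, given $M$ and $j$, whether $2^j$ divides $d(M)+1$.
\end{enumerate}
\end{theorem}

Weight $3$ is the threshold: for generators of weight at most $2$, Proposition~\ref{prop:two} gives a closed formula for $d(M)$. Finally, it was conjectured that the eigenvalues determine $K(G)$ when the multiplicities have greatest common divisor $1$ \cite[Conjecture~5.2]{GMMY}. We show that they can fail to do so in a way that is hard even to detect.

\begin{theorem}\label{thm:cospectral}
It is $\PSPACE$-complete to decide whether two Cayley graphs of $\FF_2^r$, given by lists of generators, have isomorphic sandpile groups. The problem remains $\PSPACE$-hard for pairs of graphs with the same Laplacian spectrum, in each of which the multiplicities are at most $10$ and have greatest common divisor $1$.
\end{theorem}

Explicit counterexamples to Conjectures~5.2 and~5.3 of \cite{GMMY} appear in Example~\ref{ex:counter}.

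\begin{rem}
It is known that the vanishing of the determinant of a succinct matrix is $\PSPACE$-complete \cite{GKP,LS}. The point of Theorem~\ref{thm:universal} is that such a matrix can be hidden in the Laplacian of $Q_r(\mu)$, which has only $r$ parameters and is diagonalized by the Hadamard matrix. The closest precedent we know for Theorem~\ref{thm:simple} is the $\#\mathsf P$-hardness of computing the dimension of the space of partial derivatives of a polynomial \cite{GKPT}. That dimension is also the rank of a multiplication map. We know of no earlier hardness result for the structure of sandpile groups of Cayley graphs.
\end{rem}

\subsection{Background and Previous Results}

Identify $\Z^{\FF_2^r}$ with the group ring $\Z[x_1,\dots,x_r]/(x_i^2-1)$, writing $x^v=\prod_i x_i^{v_i}$. The Laplacian of $G=G(\FF_2^r,M)$ is multiplication by
\[
\ell=\sum_{v\in M}(1-x^v).
\]
This description is used throughout \cite{GMMY}, following \cite{BKR}. For $b\in\{0,1\}^r$, let $f(b)$ be the value of a group ring element $f$ at $x_i=(-1)^{b_i}$. The eigenvalues of $L(G)$ are
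\[
\lambda_b=\ell(b)=2\,\#\{v\in M: b\cdot v\text{ is odd}\}.
\]
We use the following known result.

\begin{proposition}[\cite{DJ}; see also \cite{GMMY}]\label{prop:odd}
For every odd prime $p$, we have $\Syl_pK(G)\cong\Syl_p\bigoplus_{b\ne0}\Z/\lambda_b\Z$.
\end{proposition}

Write $\Z_2$ for the $2$-adic integers and $v_2$ for the valuation. A matrix $A$ over $\Q_2$ can be brought to diagonal form by row and column operations invertible over $\Z_2$. For $j\in\Z$, let $m_j(A)$ be the number of diagonal entries of valuation $j$. This extends the earlier notation. For a bilinear form on a $\Z_2$-lattice, we define $m_j$ using any Gram matrix. Clearly $m_j(2^aA)=m_{j-a}(A)$, and $m_j(A^{-1})=m_{-j}(A)$ if $A$ is invertible. Also, for matrices over $\Z_2$,
\begin{equation}\label{eq:perturb}
A\equiv A'\pmod{2^t}\quad\Longrightarrow\quad m_j(A)=m_j(A')\ \text{ for all }j<t,
\end{equation}
since these numbers are determined by the size of $A$ and the cokernel of $A$ modulo $2^t$.

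Let $\mathcal I\subset\Z_2[\FF_2^r]$ be the augmentation ideal, and define a bilinear form on $\mathcal I$ by
\[
\Gamma(f,g)=\frac1{2^r}\sum_{b\ne0}\frac{f(b)g(b)}{\lambda_b}.
\]
Modulo $\Z_2$, this is the monodromy pairing \cite{BL,Sho}. The same sums are used in \cite{AP,GMMY} to study the largest cyclic factors.

\begin{lemma}\label{lem:green}
For $j\ge1$ we have $m_j(G)=m_{-j}(\Gamma)$. In particular, $m_j(G)=0$ for $j>r+\log_2(2n)$.
\end{lemma}
\begin{proof}
Let $L_0$ be the Laplacian with the row and column of the vertex $0$ deleted, so that $K(G)\cong\coker L_0$. By Parseval's identity, $\Gamma(f,g)$ is the dot product of $f$ with any $h$ satisfying $\ell h=g$. Take $g=x^w-1$ with $w\neq0$, and normalize $h$ to have coefficient $0$ at the vertex $0$. The other coefficients of $h$ form the $w$th column of $L_0^{-1}$. Hence the Gram matrix of $\Gamma$ in the basis $\{x^v-1:v\ne0\}$ is $L_0^{-1}$. The second statement follows from $0<\lambda_b\le2n$ for $b\neq 0$.
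\end{proof}

The next lemma gives the upper bounds in all our completeness statements.

\begin{lemma}\label{lem:upper}
Given the distinct generators and their multiplicities in binary, all the numbers $m_j(G)$ can be computed in polynomial space.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:green} and \eqref{eq:perturb}, we may work modulo $2^J$ with $J$ polynomial in the input length. Given a matrix $A$, select each row that is independent modulo $2$ of the preceding rows, and do the same for the columns. The selected submatrix is invertible modulo $2$ and has size $m_0(A)$. Its Schur complement has the form $2A'$, and $m_j(A')=m_{j+1}(A)$. Passing from $A$ to $A'$ loses one binary digit of precision.

Ranks over $\FF_2$ and integer determinants are computable in space polylogarithmic in the size of the input matrix \cite{Ber,Mul}. Thus $m_0(A)$ and any entry of $A'$ can be computed in space polynomial in $r$ and $J$, given access to the entries of $A$. Start with $L(G)$ and iterate, recomputing entries whenever they are needed. The recursion has depth at most $J$.
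\end{proof}

\section{The Large Cyclic Factors of Weighted Hypercubes}\label{sec:large}

The eigenvalues of $Q_r(\mu)$ are $\lambda_b=2\sum_i\mu_ib_i$. We will choose $\mu$ so that the nonzero eigenvalues of large valuation correspond to the independent sets of a given graph. These eigenvalues dominate $\Gamma$, and the part of $\Gamma$ that they contribute can be inverted explicitly.

Let $X=(W,E)$ be a nonempty simple graph without isolated vertices. Let $\Delta$ be the family of its independent sets, including $\emptyset$. Define a matrix $H(X)$, with rows and columns indexed by $\Delta$, by
\[
H(X)_{T,T'}=\epsilon_T\,\epsilon_{T'}\,2^{-|T\cup T'|},\qquad\text{where }\epsilon_\emptyset=\tfrac12\text{ and }\epsilon_T=1\text{ for }T\ne\emptyset.
\]

\begin{proposition}\label{prop:top}
Given $X$ and $R\ge1$, one can compute in time polynomial in $|W|$ and $R$ a generic weighted hypercube $Q_r(\mu)$ and an integer $N_0\ge R$ such that
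\[
m_{N_0+j}(Q_r(\mu))=m_j(H(X))\qquad\text{for }-R<j\le0.
\]
\end{proposition}
\begin{proof}
\emph{The multiplicities.} Index the coordinates by $\{*\}\sqcup W\sqcup E$, so $r=1+|W|+|E|$. For an edge $e=\{v,v'\}$, put
\[
\phi_e(b)=b_*-b_v-b_{v'}-b_e.
\]
Suppose that all $\phi_e$ vanish at $b\in\{0,1\}^r$. If $b_*=0$, then $b=0$, because $X$ has no isolated vertices. If $b_*=1$, then $S=\{v\in W:b_v=1\}$ is independent and determines $b$. Every $S\in\Delta$ arises from a unique such point, which we call $b^S$.

Number the edges $e_0,\dots,e_{|E|-1}$. As in the usual reduction to the knapsack problem \cite{Karp}, combine the equations into the single linear form $\Phi=\sum_i4^i\phi_{e_i}$. The values of $\phi_e$ lie in $[-3,1]$, so a nonzero value is not divisible by $4$. Looking at the first nonzero term, we get $v_2(\Phi(b))\le2|E|-1$ unless all $\phi_e(b)$ vanish.

Put $c=2|E|+R$. Let $\mu_i$ be the integer in $[1,2^{c+R}]$ congruent modulo $2^{c+R}$ to the coefficient of $b_i$ in $\Phi+2^cb_*$. The multiplicity $\mu_{e_0}$ is odd, so the graph is generic. By construction,
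\[
\frac{2^{c+1}}{\lambda_b}\equiv
\begin{cases}1&\text{if }b=b^S\text{ for some }S\in\Delta,\\0&\text{for all other }b\ne0\end{cases}
\pmod{2^R\Z_2}.
\]
Set $N_0=r+c+1$. Then $2^{N_0}\Gamma$ is congruent modulo $2^R$ to the form
\[
\Gamma_\Delta(f,g)=\sum_{S\in\Delta}f(b^S)\,g(b^S).
\]
By Lemma~\ref{lem:green} and \eqref{eq:perturb},
\begin{equation}\label{eq:top}
m_{N_0-i}(Q_r(\mu))=m_i(2^{N_0}\Gamma)=m_i(\Gamma_\Delta)\qquad\text{for }0\le i<R.
\end{equation}

\emph{The lattice.} Let $\mathcal J\subset\Z_2^\Delta$ be the image of $\mathcal I$ under evaluation at the points $b^S$. The surjection $\mathcal I\to\mathcal J$ splits, so $\Gamma_\Delta$ has the same numbers $m_i$ as the dot product on $\mathcal J$.

The elements $u_i=1-x_i$ generate the group ring as a ring and $\mathcal I$ as an ideal, and $u_i(b)=2b_i$. As functions on $\Delta$, we have $u_*=2$ and $u_e=2-u_v-u_{v'}$ for $e=\{v,v'\}$. For $T\subset W$, the product $f_T=\prod_{v\in T}u_v$ takes the value $2^{|T|}$ on the sets containing $T$, and the value $0$ elsewhere. It vanishes identically if $T\notin\Delta$. Since $u_v^2=2u_v$, the image of the group ring is spanned by the $f_T$ with $T\in\Delta$. The lattice $\mathcal J$ is the ideal of this image generated by $2$ and the $u_v$. It therefore has the basis $\{f_T/\epsilon_T:T\in\Delta\}$.

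\emph{The inverse Gram matrix.} Let $\zeta$ be the $\Delta\times\Delta$ matrix with $\zeta_{T,S}=1$ if $T\subset S$ and $\zeta_{T,S}=0$ otherwise. The Gram matrix of our basis is $C\zeta\zeta^{\mathsf T}C$, where $C=\operatorname{diag}(2^{|T|}/\epsilon_T)$. As $\Delta$ is closed under taking subsets, M\"obius inversion gives $(\zeta^{-1})_{S,T}=(-1)^{|T|-|S|}\zeta_{S,T}$. Hence
\[
\big((\zeta\zeta^{\mathsf T})^{-1}\big)_{T,T'}=\sum_{S\subset T\cap T'}(-1)^{|T|+|T'|}=(-1)^{|T|+|T'|}\,2^{|T\cap T'|}.
\]
(A version of this inversion appears in \cite{Knill}.) Since $|T|+|T'|-|T\cap T'|=|T\cup T'|$, the inverse Gram matrix is $H(X)$ up to the signs of rows and columns. Thus $m_i(\Gamma_\Delta)=m_{-i}(H(X))$, and \eqref{eq:top} finishes the proof.
\end{proof}

\begin{example}
Let $X$ be a single edge and $R=3$. Then $\mu=(33,255,255,255)$, $N_0=10$, and
\[
H(X)=\frac14\begin{pmatrix}1&1&1\\1&2&1\\1&1&2\end{pmatrix}.
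\]
The integer matrix shown has determinant $1$. So $K(Q_4(\mu))$ has exactly three summands $\Z/2^8\Z$.
\end{example}

\section{Embedding an Arbitrary Matrix}\label{sec:embed}

The entries of $H(X)$ with the largest denominators come from pairs of disjoint independent sets of maximum size. Let $Y$ be a graph with independence number $k$. Its \emph{disjointness matrix} $D(Y)$ has rows and columns indexed by the independent sets of size $k$. An entry is $1$ if the two sets are disjoint, and $0$ otherwise. We first separate $D(Y)$ from the rest of $H$, and then show that it can encode any succinct matrix.

\subsection{Isolating the Disjointness Matrix}

For a graph $Y$ on the vertex set $V$, let $Y[t]$ be the graph on $V\times[t]$ in which $(v,i)$ and $(v',i')$ are adjacent exactly when $v$ and $v'$ are.

\begin{lemma}\label{lem:blowup}
Let $Y$ have no isolated vertices and independence number $k\ge2$, and let $t\ge2$. Then
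\[
m_{j-2kt}\big(H(Y[t])\big)=m_j(D(Y))\qquad\text{for }0\le j<t.
\]
\end{lemma}
\begin{proof}
Consider the free $\Z_2$-module with basis $\{e_A:A\subset[t]\}$ and the form $\beta(e_A,e_{A'})=2^{-|A\cup A'|}$. All values of $\beta$ lie in $2^{-t}\Z_2$. Let $U$ be the span of the $e_A$ with $A\ne\emptyset$. It has a basis consisting of
\[
g=e_{[t]}\qquad\text{and}\qquad g_A=e_A-2^{t-|A|}e_{[t]}\quad(\emptyset\ne A\subsetneq[t]),
\]
and we have
\begin{equation}\label{eq:local}
\beta(e_\emptyset,e_\emptyset)=1,\qquad\beta(e_\emptyset,g)=2^{-t},\qquad\beta(e_\emptyset,g_A)=0.
\end{equation}

A subset of $V\times[t]$ is a family $(A_v)_{v\in V}$ of subsets of $[t]$. It is independent in $Y[t]$ exactly when $\{v:A_v\ne\emptyset\}$ is independent in $Y$. So $H(Y[t])$ is a Gram matrix of $\beta^{\otimes V}$ on the lattice
\[
\bigoplus_{I\text{ independent in }Y}\epsilon_I\Big(\bigotimes_{v\in I}U\Big)\otimes\Big(\bigotimes_{v\notin I}e_\emptyset\Big).
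\]
Use the new basis in every factor $U$. Consider two of the resulting basis vectors, from the summands indexed by $I$ and $J$. Their pairing lies in $\epsilon_I\epsilon_J2^{-t|I\cup J|}\Z_2$.

If $I$ or $J$ is empty, the pairing lies in $2^{-kt-2}\Z_2$, which is contained in $2^{-(2k-1)t}\Z_2$ because $k,t\ge2$. If both are nonempty and $|I\cup J|<2k$, it also lies in $2^{-(2k-1)t}\Z_2$. In the remaining case, $I$ and $J$ are disjoint sets of size $k$. By \eqref{eq:local}, the pairing is then $2^{-2kt}$ if both vectors use $g$ in every factor $U$, and $0$ otherwise.

Thus, in the new basis, $2^{2kt}H(Y[t])$ is congruent modulo $2^t$ to the direct sum of $D(Y)$ and a zero matrix. Now apply \eqref{eq:perturb}.
\end{proof}

\subsection{Every Succinct Matrix Comes from a Disjointness Matrix}

\begin{lemma}\label{lem:encode}
Given a succinct matrix $B$ and $t\ge2$ in unary, one can construct in polynomial time a graph $Y$ without isolated vertices, together with its independence number $k\ge2$, such that $m_j(D(Y))=2m_j(B)$ for $1\le j<t$.
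\end{lemma}
\begin{proof}
By \eqref{eq:perturb}, we may reduce the entries of $B$ modulo $2^t$ and assume $0\le B_{x,y}<2^t$, where $x,y\in\{0,1\}^a$.

\emph{Step 1: sets.} Let $e=(x,y,w)$ range over $\{0,1\}^a\times\{0,1\}^a\times\{0,1\}^t$, and read $w$ as an integer in $[0,2^t)$. For a binary string $\sigma$, put $\langle\sigma\rangle=\{(i,\sigma_i)\}_i$, and let $\bar\sigma$ be the complementary string. For strings of equal length, $\langle\sigma\rangle$ and $\langle\bar\tau\rangle$ are disjoint exactly when $\sigma=\tau$.

Take a ground set $\Omega$ consisting of a point $\star$ and three disjoint sets of pairs (position, bit), marked by the subscripts $1,2,3$. Define subsets of $\Omega$ by
\begin{align*}
S(0,e)&=\{\star\}\cup\langle x\rangle_1,& T(0,e)&=\{\star\}\cup\langle\bar y\rangle_2,\\
S(1,e)&=\langle y\rangle_2\cup\langle e\rangle_3,& T(1,e)&=\langle\bar x\rangle_1\cup\langle\bar e\rangle_3\cup
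\begin{cases}\emptyset&\text{if }w<B_{x,y},\\ \{\star\}&\text{if }w\ge B_{x,y}.\end{cases}
\end{align*}
Let $A$ be the matrix with $A_{\rho,\kappa}=1$ if $S(\rho)\cap T(\kappa)=\emptyset$, and $A_{\rho,\kappa}=0$ otherwise.

The row $(0,e)$ depends only on $x$, and the column $(0,e)$ depends only on $y$. Deleting these repetitions changes no $m_j$ and leaves the matrix
\[
\begin{pmatrix}0&P\\P'&I\end{pmatrix}.
\]
Here $P_{x',e}=1$ exactly when $x'=x$ and $w<B_{x,y}$, and $P'_{e,y'}=1$ exactly when $y'=y$. Hence $PP'=B$, and the displayed matrix is equivalent to $(-B)\oplus I$. So $m_j(A)=m_j(B)$ for $j\ge1$.

\emph{Step 2: a graph.} Construct circuits $C_S$ and $C_T$ of polynomial size, made of two-input NAND gates, that compute the indicator vectors of $S(\rho)$ and $T(\kappa)$. We introduce the following variables and constraints. Each constraint involves two variables.
\begin{itemize}
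\item There is a \emph{type} variable, with values $\mathrm{row}$ and $\mathrm{col}$.
\item Each node of either circuit has a variable. Its value is a blank, or else a bit if the node is an input, and a pair of input bits if the node is a gate. A nonblank value determines the output of the node. The nodes of $C_S$ must be blank exactly when the type is $\mathrm{col}$, and those of $C_T$ exactly when the type is $\mathrm{row}$. Nonblank values must be consistent along each wire.
\item Each $\omega\in\Omega$ has a variable with values $\mathrm{row}$, $\mathrm{col}$ and $\bullet$. If the node of $C_S$ that tests $\omega\in S(\rho)$ is nonblank, this variable must be $\bullet$ when that node outputs $1$, and $\mathrm{row}$ when it outputs $0$. The same rule holds for $C_T$, with $\mathrm{col}$ in place of $\mathrm{row}$.
\end{itemize}
There is exactly one solution for each row $\rho$ of $A$, exactly one for each column $\kappa$, and no other. Two solutions of the same type agree in the type variable. A row solution and a column solution disagree in the type variable and in all node variables. They agree in the variable $\omega$ exactly when $\omega\in S(\rho)\cap T(\kappa)$.

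Let the vertices of $Y$ be the pairs (variable, value). Join two vertices if they give different values to the same variable, or if together they violate a constraint. Every variable has at least two values, so no vertex is isolated. If $k$ is the number of variables, independent sets have size at most $k$, and those of size $k$ are the solutions. Therefore
\[
D(Y)=\begin{pmatrix}0&A\\A^{\mathsf T}&0\end{pmatrix},
\]
and $m_j(D(Y))=2m_j(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take $Y$ and $k$ from Lemma~\ref{lem:encode}. Apply Proposition~\ref{prop:top} to $X=Y[t]$ with $R=2kt+1$, and put $N=N_0-2kt$. For $1\le j<t$, Lemma~\ref{lem:blowup} gives
\[
m_{N+j}(Q_r(\mu))=m_{j-2kt}(H(X))=m_j(D(Y))=2m_j(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
Membership in $\PSPACE$ follows from Lemma~\ref{lem:upper}. For hardness we use the standard encoding of a computation in a determinant, as in \cite{GKP,LS}.

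Fix a deterministic polynomial-space machine with a unique accepting configuration, and fix an input. Encode the configurations as strings in $\{0,1\}^s$. Let $\mathrm{next}$ be the transition map, taken to fix halting configurations and invalid strings. Let $P$ be the matrix indexed by the pairs $(\sigma,i)$ with $\sigma\in\{0,1\}^s$ and $0\le i<2^s$, whose nonzero entries are a $1$ in each position $((\sigma,i),(\mathrm{next}(\sigma),i+1))$. Then $P$ is nilpotent. The entry of $(I-P)^{-1}=\sum_iP^i$ in row $(\mathrm{start},0)$ and column $(\mathrm{accept},2^s-1)$ is $1$ if the machine accepts, and $0$ otherwise.

Obtain $B$ from $I-P$ by adding $1$ in the transposed position. Then $B$ is succinct, and $\det B$ is $2$ if the machine accepts and $1$ otherwise. Accordingly, $m_1(B)$ is $1$ or $0$. Theorem~\ref{thm:universal} with $t=2$ proves the first assertion.

For the second, apply this construction to a machine that decides whether $i<\varphi(\omega)$. Take the direct sum of the resulting matrices over all $i$ with a fixed, sufficiently large, polynomial number of digits. This is a succinct matrix with $m_1=\varphi(\omega)$, and we apply Theorem~\ref{thm:universal} again.
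\end{proof}

\section{The Number of 2-Cyclic Factors}\label{sec:number}

In this section we work modulo $2$. With $u_i=1+x_i$, the group algebra becomes
\[
\Lambda=\FF_2[u_1,\dots,u_r]/(u_1^2,\dots,u_r^2).
\]
Every variable adjoined below also has square zero. Let $\mm$ be the maximal ideal. Each $F\in\mm$ satisfies $F^2=0$, so multiplication by $F$ is a differential on $\Lambda$. Its homology has dimension $h(F)=2^r-2\rank F$. Since $d(M)+1=\dim\Lambda/(\ell)$, we have
\begin{equation}\label{eq:dh}
d(M)+1=2^{r-1}+\tfrac12h(\ell).
\end{equation}

We use three facts about $h$. First, any $r$ elements of $\mm$ with independent linear parts are the images of $u_1,\dots,u_r$ under an automorphism, and automorphisms preserve $h$. Second, if $F$ and $F'$ lie in algebras on disjoint sets of variables, then $h(F+F')=h(F)h(F')$ by the K\"unneth formula. Third, $h(u_1u_2)=2$ in two variables.

\subsection{Generators of Weight at Most Two}

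The linear part of $\ell$ corresponds to the vector $\sum_{v\in M}v$. If it is nonzero, an automorphism takes $\ell$ to $u_1$, so $h(\ell)=0$. This is the generic case of \cite{GMMY}.

\begin{proposition}\label{prop:two}
Suppose that $M$ is not generic and that all its elements have weight at most $2$. Let $2k$ be the rank over $\FF_2$ of the alternating matrix whose $(i,j)$ entry, for $i\ne j$, is the multiplicity of $e_i+e_j$ in $M$. Then
\[
d(M)=2^{r-1}+2^{r-k-1}-1.
\]
\end{proposition}
\begin{proof}
We have $1+x_ix_j=u_i+u_j+u_iu_j$, and the linear terms of $\ell$ cancel. So $\ell$ is the $2$-form with the given matrix in the exterior algebra $\Lambda$. A linear substitution takes it to $u_1u_2+\dots+u_{2k-1}u_{2k}$. Hence $h(\ell)=2^k\cdot2^{r-2k}$, and we apply \eqref{eq:dh}.
\end{proof}

\subsection{Generators of Weight Three}

The next lemma lowers the degree of a polynomial while changing $h$ by a known factor. It is an elementary analogue of Kn\"orrer periodicity \cite{Kno}, and we use it in the manner of the reduction to cubic maps in \cite{BCW}.

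\begin{lemma}\label{lem:substitute}
Let $g\in\mm\subset\Lambda$, and let $F(w)\in\Lambda[w]$ have no constant or linear terms. Then
\[
h\big(F(w)+z(w+g)\big)=2\,h(F(g)),
\]
where the left side is computed in $\Lambda[w,z]$ and the right side in $\Lambda$.
\end{lemma}
\begin{proof}
Write $F(w)=F_0+wF_1$ with $F_0,F_1\in\mm$. Then
\[
F(w)+z(w+g)=F(g)+(w+g)(z+F_1).
\]
The automorphism $w\mapsto w+g$, $z\mapsto z+F_1$ takes this to $F(g)+wz$.
\end{proof}

We encode a computation by binomials, following Post \cite{Post} and Mayr and Meyer \cite{MM}. Fix a deterministic one-tape machine for a $\PSPACE$-complete language. We may assume that on a given input it stays within $s$ cells, where $s$ is polynomial in the input length. We also assume that its head moves at every step, and that it has a unique accepting configuration, from which there is no move.

Configurations are words of length $s$ over a fixed alphabet, with exactly one letter recording the head and the state. Moves are given by a fixed list of rules $\alpha\beta\to\alpha'\beta'$ on adjacent letters. Each side of a rule contains exactly one head letter.

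Take a variable $a_{i,\alpha}$ for each cell $i$ and letter $\alpha$. For each pair $\pi$ consisting of a cell $i<s$ and a rule, take a variable $y_\pi$ and put
\[
g_\pi=a_{i,\alpha}a_{i+1,\beta}+a_{i,\alpha'}a_{i+1,\beta'}.
\]
Let $\Lambda_0$ be the algebra on these variables, and let $\nu$ be their number. For a word $\omega$, write $a_\omega=\prod_ia_{i,\omega_i}$. Define
\[
f=\sum_\pi y_\pi g_\pi,\qquad c=(a_{\mathrm{start}}+a_{\mathrm{accept}})\prod_\pi y_\pi.
\]

\begin{lemma}\label{lem:member}
We have $c\in f\Lambda_0$ if and only if the machine accepts.
\end{lemma}
\begin{proof}
Grade $\Lambda_0$ by the degree in the variables $y_\pi$. In the top degree, $f\Lambda_0$ is $\prod_\pi y_\pi$ times the ideal generated by the $g_\pi$ in the variables $a_{i,\alpha}$. So we must decide whether $a_{\mathrm{start}}+a_{\mathrm{accept}}$ lies in this ideal.

The ideal is homogeneous for the grading by cells. Its part of degree $(1,\dots,1)$ is spanned by the sums $a_\omega+a_{\omega'}$ in which $\omega'$ is obtained from $\omega$ by one rule. Membership therefore means that the two configurations are connected by rules applied in either direction. This holds if the machine accepts. Conversely, the set of configurations that lead to acceptance is closed under backward moves. It is also closed under forward moves, because the machine is deterministic and the accepting configuration has no move. So any configuration connected to the accepting one leads to acceptance.
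\end{proof}

\begin{proposition}\label{prop:cubic}
From the input of the machine one can construct in polynomial time integers $K,q\geq1$ and a polynomial $\widetilde F\in\mm^2$ of degree at most $3$, in $\nu+q+2+2K$ ordered variables, with the following properties.
\begin{enumerate}
\item[(i)] The variables of each monomial lie among $O(1)$ consecutive positions.
\item[(ii)] $\widetilde F=\widetilde F_0+\eta w_c$ for two distinct variables $\eta,w_c$, where $\widetilde F_0\neq0$ does not involve $\eta$.
\item[(iii)] $h(\widetilde F_0)$ is divisible by $2^{K+q+2}$, and $h(\widetilde F)=h(\widetilde F_0)-2^{K+2}\delta$. Here $0\le\delta<2^q$, and $\delta=0$ exactly when the machine accepts.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $q>\nu$ to be a constant multiple of $s$. Let $\Lambda_1=\Lambda_0[\theta_1,\dots,\theta_q]$ and $c'=c\,\theta_1\cdots\theta_q$. Put $\rho=\dim f\Lambda_0$ and $\delta=\dim(f\Lambda_0+c\Lambda_0)-\rho$. Then $0\le\delta\le2^\nu<2^q$, and by Lemma~\ref{lem:member}, $\delta=0$ exactly when the machine accepts. The ideal $(f,c')$ of $\Lambda_1$ has dimension $2^q\rho+\delta$.

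Consider $F=\xi f+\eta c'$ in $\Lambda_1[\xi,\eta]$. Multiplication by $F$ consists of two maps
\[
\Lambda_1\longrightarrow\Lambda_1\xi\oplus\Lambda_1\eta\longrightarrow\Lambda_1\xi\eta.
\]
The second has image $(f,c')\xi\eta$. The kernel of the first is the annihilator of $(f,c')$. Since $\Lambda_1$ is a group algebra, and hence a Frobenius algebra, this annihilator has codimension $\dim(f,c')$. Thus $\rank F=2(2^q\rho+\delta)$. The same calculation with $c'$ replaced by $0$ applies to $F_0=\xi f$. In $\Lambda_1[\xi,\eta]$ we obtain
\begin{equation}\label{eq:hF}
h(F_0)=2^{q+2}(2^\nu-\rho),\qquad h(F)=h(F_0)-4\delta.
\end{equation}

Next, compute $f$ and $c'$ by a sequence of steps $w_k=\gamma_k$ for $1\le k\le K$. Each $\gamma_k$ is a sum or product of at most two variables, taken from those of $\Lambda_1$ and the earlier $w$'s. Let $w_f$ and $w_c$ be the steps with values $f$ and $c'$. Set
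\[
\widetilde F_0=\xi w_f+\sum_{k=1}^Kz_k(w_k+\gamma_k),\qquad\widetilde F=\widetilde F_0+\eta w_c.
\]
Apply Lemma~\ref{lem:substitute} to the pairs $(w_K,z_K),\dots,(w_1,z_1)$ in this order. Each substitution keeps the polynomial in $\mm^2$. We get $h(\widetilde F)=2^Kh(F)$ and $h(\widetilde F_0)=2^Kh(F_0)$. Together with \eqref{eq:hF}, this proves (ii) and (iii).

For (i), arrange the variables in $s$ layers. Layer $i$ receives the $a_{i,\alpha}$, the $y_\pi$ belonging to cell $i$, and $q/s$ of the $\theta$'s. Carry out the computation from left to right, keeping the partial sum of $f$ and the partial products of the two monomials of $c'$. This takes $O(1)$ steps per layer, and a step in layer $i$ uses only layers $i-1$, $i$ and $i+1$. Put $w_k$ and $z_k$ in the layer of step $k$. Put $\xi$, $\eta$, $w_f$ and $w_c$ in the last layer. Every layer has bounded size, so ordering the variables by layers gives (i).
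\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
For (a), the polynomial $\sum_bz^{\lambda_b}$ has degree at most $2n$. It can be computed by choosing $b_1,\dots,b_r$ in order while remembering only the last $w$ choices, since the contribution of each generator depends on $w$ consecutive bits. Proposition~\ref{prop:odd} then gives the odd part.

For (b), membership follows from Lemma~\ref{lem:upper}. For hardness, take $\widetilde F$ from Proposition~\ref{prop:cubic}. To ensure connectivity, add a term $z_u(w_u+u)$ for each variable $u$, where $z_u$ and $w_u$ are new variables placed next to $u$. Call the result $F^*$. Let $K^*$ be $K$ plus the number of added terms, so that there are now $r=\nu+q+2+2K^*$ variables. By Lemma~\ref{lem:substitute}, each added term doubles $h$.

Expand $F^*$ in the basis of group elements, and let $M$ be the set of nonzero $v$ for which $x^v$ has coefficient $1$. Since $F^*\in\mm$, we have $F^*=\sum_{v\in M}(1+x^v)$. The support of each $v\in M$ is contained in the set of variables of a monomial of $F^*$. Hence the weights are at most $3$, and the bandwidth is bounded by a constant.

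The term $z_u(w_u+u)$ contributes the group elements $x_{w_u}$, $x_{z_u}x_{w_u}$ and $x_{z_u}x_u$, which no other term can cancel. So $M$ spans $\FF_2^r$, and $G(\FF_2^r,M)$ is a connected simple graph whose Laplacian is $F^*$ modulo $2$. By \eqref{eq:dh} and Proposition~\ref{prop:cubic}(iii),
\[
d(M)+1\equiv-2^{K^*+1}\delta\pmod{2^{K^*+q+1}}.
\]
As $0\le\delta<2^q$, the number $d(M)+1$ is divisible by $2^{K^*+q+1}$ exactly when the machine accepts.
\end{proof}

\section{Cospectral Cayley Graphs}\label{sec:cospectral}

To prove Theorem~\ref{thm:cospectral}, we must change a rank modulo $2$ while preserving the spectrum and controlling the entire group. We use a local modification in the spirit of Godsil--McKay switching \cite{GM}.

In this section, elementary abelian $2$-groups are written multiplicatively. Let $A_0$ be such a group, let $a,b\in A_0$ be independent, and put $A=A_0\times\langle z\rangle$. Let $p_0\in\Z[A_0]$ have all coefficients in $\{0,1\}$ and an even, nonzero number of terms. Define
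\begin{equation}\label{eq:switch}
p=p_0+2z,\qquad p'=p_0+z(1+a+b-ab).
\end{equation}
Every character takes the value $\pm2$ on $1+a+b-ab$. So the two extensions to $A$ of a character $\chi$ of $A_0$ take the values $\chi(p_0)\pm2$, both on $p$ and on $p'$. Hence $p$ and $p'$ have the same multiset of character values.

\begin{proposition}\label{prop:pair}
From $p_0$, $a$ and $b$ one can construct in polynomial time two connected Cayley graphs $G,G'$ of the group $A\times\langle\sigma\rangle\times\langle\tau\rangle$ with the following properties.
\begin{enumerate}
\item[(i)] They have the same Laplacian spectrum.
\item[(ii)] In each graph, the multiplicities are at most $10$ and have greatest common divisor $1$. The multiplicity $10$ occurs in $G$ but not in $G'$.
\item[(iii)] $K(G)\cong K(G')$ if and only if $p$ and $p'$ have the same rank on $\FF_2[A]$.
\end{enumerate}
\end{proposition}
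\begin{proof}
Choose a generating set $\Sigma\not\ni1$ of $A\times\langle\sigma\rangle$ containing every nonidentity element that occurs in $(1-\sigma)p$ or $(1-\sigma)p'$. Put $\kappa=4|\Sigma|+1$ and
\[
\Theta=8\sum_{g\in\Sigma}(1-g),\qquad\Psi=2\kappa+(1-\sigma)p,\qquad\ell=(1-\tau)\Psi+(1+\tau)\Theta.
\]
Define $\Psi'$ and $\ell'$ in the same way from $p'$.

The coefficients of $\ell$ sum to zero. For $g\in\Sigma$, let $\Psi_g\in[-2,2]$ be the coefficient of $g$ in $\Psi$. The coefficients of $g$ and $g\tau$ in $\ell$ are $-(8-\Psi_g)$ and $-(8+\Psi_g)$. The coefficient of $\tau$ is $-2$ or $-3$, and no other nonidentity element occurs. So $\ell$ is the Laplacian of a connected Cayley graph $G$, and likewise $\ell'$ gives $G'$. A nonidentity term of $p_0$ produces the multiplicities $7$ and $9$ in both graphs. Only $p$ has a coefficient of absolute value $2$. This proves (ii).

A character $\chi$ with $\chi(\tau)=1$ takes the value $2\chi(\Theta)$ on $\ell$. If $\chi(\tau)=-1$, the value is $4\kappa$ when $\chi(\sigma)=1$, and $4\kappa+4\chi(p)$ when $\chi(\sigma)=-1$. This proves (i). By Proposition~\ref{prop:odd}, the odd parts of $K(G)$ and $K(G')$ are isomorphic.

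We now compute the $2$-part. Over $\Z_2[A]$, in the basis $1,\sigma$, the matrix of $\Psi$ is
\[
\begin{pmatrix}2\kappa+p&-p\\-p&2\kappa+p\end{pmatrix}
\sim\begin{pmatrix}2\kappa&-p\\0&2(\kappa+p)\end{pmatrix}
\sim\begin{pmatrix}2&p\\0&2\end{pmatrix}.
\]
The last step uses that $\kappa+p$ has odd augmentation, so it is a unit in the local ring $\Z_2[A]$. Put multiplication by $p$ in Smith normal form over $\Z_2$. The matrix then splits into blocks $\left(\begin{smallmatrix}2&e\\0&2\end{smallmatrix}\right)$, with cokernel $\Z/4\Z$ if $e$ is a unit and $(\Z/2\Z)^2$ otherwise. If $\rho$ is the rank of $p$ on $\FF_2[A]$, it follows that over $\Z_2$,
\begin{equation}\label{eq:psi}
\coker\Psi\cong(\Z/4\Z)^{\rho}\oplus(\Z/2\Z)^{2(|A|-\rho)}.
\end{equation}

In particular, $\Psi$ divides $4$ in $\Z_2[A\times\langle\sigma\rangle]$, so $\Theta=2\gamma\Psi$ for some $\gamma$ in this ring. Thus $\Psi+\Theta=(1+2\gamma)\Psi$, where $1+2\gamma$ is a unit. In the basis $1,\tau$, the matrix of $\ell$ is
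\[
\begin{pmatrix}\Psi+\Theta&\Theta-\Psi\\\Theta-\Psi&\Psi+\Theta\end{pmatrix}
\sim\begin{pmatrix}\Psi+\Theta&2\Theta\\2\Theta&4\Theta\end{pmatrix}
\sim\begin{pmatrix}(1+2\gamma)\Psi&0\\0&4\Theta/(1+2\gamma)\end{pmatrix}.
\]
Hence $\Z_2\oplus\Syl_2K(G)\cong\coker\Psi\oplus\coker(4\Theta)$. The same calculation applies to $G'$, with the same second summand. Now (iii) follows from \eqref{eq:psi} and cancellation for finitely generated $\Z_2$-modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cospectral}]
Membership follows from Lemma~\ref{lem:upper} and Proposition~\ref{prop:odd}. For hardness, take $\widetilde F=\widetilde F_0+\eta w_c$ from Proposition~\ref{prop:cubic}, and regard the algebra containing it as $\FF_2[A_0]$. Let $p_0$ be the lift of $\widetilde F_0$ with coefficients in $\{0,1\}$. Let $a$ and $b$ be the group elements $1+\eta$ and $1+w_c$. Modulo $2$, equation \eqref{eq:switch} reads
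\[
p\equiv\widetilde F_0,\qquad p'\equiv\widetilde F_0+z\eta w_c.
\]
The group element $z$ is a unit with $z^2=1$, and $\eta$ does not occur in $\widetilde F_0$. So the automorphism $\eta\mapsto z\eta$ takes $p'$ to $\widetilde F$. The ranks of $p$ and $p'$ on $\FF_2[A]$ are therefore twice those of $\widetilde F_0$ and $\widetilde F$ on $\FF_2[A_0]$. By Proposition~\ref{prop:cubic}(iii), they are equal exactly when the machine accepts. Proposition~\ref{prop:pair} completes the reduction.
\end{proof}

\begin{example}\label{ex:counter}
\begin{enumerate}
\item Let $A_0$ have basis $a,b,c,d$, and let $p_0=(1+c)(1+d)$. Modulo $2$, and after the automorphism used above, $p$ and $p'$ are $2$-forms of ranks $2$ and $4$ in five variables. Their ranks as multiplication maps are $8$ and $12$. We obtain two cospectral Cayley graphs of $\FF_2^7$, each with multiplicities of greatest common divisor $1$, whose sandpile groups differ. This disproves \cite[Conjecture~5.2]{GMMY}.
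\item Let $A_0$ have basis $a,b,c$, and let $p_0=1+c$. Both $p$ and $p'$ have nonzero linear part modulo $2$, so both have rank $8$. We obtain two Cayley graphs of $\FF_2^6$ with isomorphic sandpile groups, only one of which has a generator of multiplicity $10$. This disproves \cite[Conjecture~5.3]{GMMY}, which predicts that the sandpile group determines $M$ up to the action of $\mathrm{GL}_r(\FF_2)$.
\end{enumerate}
\end{example}

\section{Conclusion and Remaining Questions}

Theorem~\ref{thm:universal} shows that a complete description of $\Syl_2K(G)$ for Cayley graphs of $\FF_2^r$ would include a description of the $2$-adic Smith form of every succinct matrix. Theorems~\ref{thm:simple} and~\ref{thm:cospectral} show that the difficulty persists for sparse simple graphs, and when the spectrum is known. Unless standard complexity classes collapse, efficient descriptions can exist only for special families or special invariants. Our results place no restriction on the ordinary hypercubes, which have just one member in each dimension.

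We end with three questions that our methods do not answer. The first two arise because Proposition~\ref{prop:top} needs exponentially large multiplicities to separate the valuations of the eigenvalues.

\begin{question}
Is $\Syl_2K(Q_r(\mu))$ computable in polynomial time when the multiplicities $\mu_i$ are written in unary?
\end{question}

\begin{question}
Does an exact embedding as in Theorem~\ref{thm:universal} exist for simple Cayley graphs with polynomially many generators?
\end{question}

\begin{question}
Fix a connected graph $G_0$ and a prime $p$. For which pairs $(G_0,p)$ are the Sylow-$p$ subgroups of the sandpile groups of weighted Cartesian powers of $G_0$ universal in the sense of Theorem~\ref{thm:universal}?
\end{question}

\end{document}
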